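# Localization Limits of Mixed Gravitational-Wave Networks: What A♯ Can Add to Cosmic Explorer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fisher-matrix studies find that a LIGO detector at A♯ sensitivity greatly improves the localization achieved by next-generation (XG) observatories, even for neutron star mergers at redshift $z>2$. We determine the largest improvement that added detectors can provide, at finite signal-to-noise ratio (SNR) and for any sites and any analysis. The localization area does not fall indefinitely with the baseline. It has a positive lower limit, which we compute exactly and prove is approached at long baselines. Detectors with combined SNR at most $\rho$ cannot reduce the mean searched area below $\mathrm{erfc}(\rho/2)$ times its XG-only value, and this factor is sharp. They shrink a Gaussian 90% error ellipse by at most 1.27 for $\rho=1$ and 3.15 for $\rho=2$. The latter is about the largest SNR that a $1.4+1.4\,M_\odot$ binary at $z=2$ produces in A♯, so the order-of-magnitude Fisher gains are unattainable for such sources. We also prove an absolute limit for one L-shaped XG observatory. In the static, long-wavelength approximation, with two A♯ partners, its geometric-mean effective area at $z=2$ exceeds $6000\,\mathrm{deg}^2$, whatever its sensitivity.

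## I. Introduction

Cosmic Explorer (CE) and the Einstein Telescope (ET) are designed to observe binary neutron star (BNS) mergers beyond the peak of star formation [1,2]. They may operate together with LIGO detectors upgraded to the A♯ design [3], which are several times less sensitive. How much those detectors add is a central question in planning the network.

Gupta et al. [4] compared eight networks using the Fisher matrix, six of which mix XG and A♯ detectors. They concluded that A♯ partners provide good localization, and that two CE observatories are essential at high redshift. For example, two CEs and LIGO-India localize 3700 BNS mergers per year at $z>2$ to $100\,\mathrm{deg}^2$. A network of two CEs and LIGO Livingston localizes none. Pandey et al. [5] found that the long baseline to India compensates for short arms at $z\le0.5$, and checked this with zero-noise Bayesian analyses of loud events. Maggiore et al. [6] found that LIGO-India raises the number of BNS mergers localized to $100\,\mathrm{deg}^2$ by two L-shaped XG detectors from about 5400 to 50,000 per year.

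The Fisher matrix is a high-SNR approximation [7,8], and delay estimation is known to fail below a threshold SNR [9,10]. In a mixed network the total SNR can be large while the SNR in the detector that supplies the long baseline is near one. Weak detectors have been studied by simulation for particular second-generation networks [11,12]. The recent Bayesian study of CE baselines by Iacovelli et al. [13] concerns black holes, and its population analysis requires an SNR of 4 in every detector. We know of no earlier result that gives the best possible contribution of a weak detector over all sites.

Here we derive that optimum. Table I summarizes it. Our numbers are evaluations of the formulas below, and no simulations are used.

**Table I.** Largest factor by which added detectors of combined SNR $\rho$ can reduce the sky area. Columns 2–5 are sharp. The last column is the Fisher prediction, Eq. (9), to be compared with column 2. It assumes $f_{\rm rms}=100$ Hz and a 10 ms uncertainty in the arrival time at the added detector.

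| $\rho$ | 90% area, Gaussian map | 90% area, flat map | Mean searched area, any map | Effective area (geometric mean), any map | Fisher |
|---|---|---|---|---|---|
| 0.5 | 1.06 | 1.15 | 1.38 | 1.13 | 3.3 |
| 0.8 | 1.16 | 1.31 | 1.75 | 1.38 | 5.1 |
| 1 | 1.27 | 1.47 | 2.09 | 1.65 | 6.4 |
| 1.5 | 1.82 | 2.18 | 3.46 | 3.08 | 9.5 |
| 2 | 3.15 | 3.81 | 6.36 | 7.39 | 13 |
| 3 | 17.4 | 21.0 | 29.5 | 90.0 | 19 |
| 4 | 230 | 274 | 214 | 2980 | 25 |

*a. The value of a baseline.* For any waveform family and any uncertainty in the other parameters, the best localization over all detector positions is given by a targeted-detection problem (Theorem 1). This yields ceilings that depend only on the SNR and the XG-only sky map (Theorem 2).

*b. Populations.* The XG-only distribution of searched areas gives a sharp bound on that of every mixed network, with no assumption on the shape of the maps (Theorem 3). In a solvable example at $\rho\le1$, a terrestrial baseline comes within 10% of the bound (Theorem 4).

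*c. One XG observatory.* The need for a second XG observatory at high redshift, found numerically for particular sites in Ref. [4], follows from an inequality valid for all sites (Theorem 5).

The upper bounds use established ideas. These are the link between confidence sets and tests [14], the converse bounds of list decoding [15], and the information bound for a Gaussian channel [16]. Equation (7) below is a continuous version of the minimum-energy converse of Ref. [17]. Our contributions are the attainment of the optimum by translated detectors observing the physical waveform, the explicit event and population ceilings, and the limit for one XG observatory.

Section II describes the networks and Sec. III the sources. Section IV states and proves the limits, and Sec. V applies them.

## II. Gravitational-Wave Network Configurations

We divide a network into a *core* of XG observatories, with data $X$, and *partners*, with data $Y$. The source parameters are $\theta=(n,\nu)$. Here $n$ is the sky direction and $\nu$ contains everything else, including the arrival time at a fixed origin. The prior is the population under study.

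Partner $k$ records a signal $h_k(\theta)$ in stationary Gaussian noise with spectral density $S_k$. The noise is independent between partners and independent of the core. Define

$$
(a|b)=\sum_k4\,\mathrm{Re}\int_0^\infty\frac{\tilde a_k\tilde b_k^*}{S_k}\,df,\qquad \rho(\theta)^2=(h|h),\qquad L(\theta)=e^{(Y|h)-\rho(\theta)^2/2}.
\tag{1}
$$

Thus $\rho$ is the optimal SNR of the partners alone. The likelihood ratio $L$ is taken with respect to pure partner noise, whose expectation we write as $E_\varnothing$.

Translating partner $k$ to position $b_k$, with its arm directions fixed, gives

$$
\tilde h_k(f;\theta)=\tilde h_k^{(0)}(f;\theta)\,e^{2\pi i f\,b_k\cdot n/c}.
\tag{2}
$$

We use Eq. (2) in Theorem 1, in statements of sharpness and in the example of Sec. IV D. The inequalities of Theorems 2 and 3 do not need it. They allow Earth's rotation, finite arm length, precession and higher modes.

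## III. Population of Compact Binaries

The population enters our numerical examples through the partner SNR. For the dominant mode in one L-shaped detector, $\rho=\rho_{\rm opt}w$ with $0\le w\le1$ [18]. The projection factor is

$$
w=F(n)\,u,\qquad F^2=F_+^2+F_\times^2,\qquad u^2=\mu^2+\tfrac14(1-\mu^2)^2\cos^22\psi .
\tag{3}
$$

Here $\mu=|\cos\iota|$, and the polarization angle $\psi$ is measured from the axis that maximizes $F_+$. The function $F$ has the same form as $u$, with the zenith and azimuth angles in place of $\iota$ and $\psi$. For isotropic sources, $F$ and $u$ are therefore independent and identically distributed.

Integration gives $\langle u^2\rangle=2/5$ and $\langle u^4\rangle=8/35$, so $\langle w^2\rangle=4/25$. By the Cauchy–Schwarz inequality, any subsample containing a fraction $\eta$ of the sources has $\langle w^2\rangle\le8/(35\sqrt\eta)$.

At leading post-Newtonian order,

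$$
\rho_{\rm opt}=8\,\frac{2.26\,R}{D_L}\left[\frac{(1+z)\mathcal M}{1.22\,M_\odot}\right]^{5/6},
$$

where $R$ is the Euclidean BNS range and $\mathcal M$ the chirp mass. We take $R=0.7$ Gpc, slightly above the A♯ design value [3]. For $1.4+1.4\,M_\odot$ and Planck cosmology this gives:

| $z$ | 0.3 | 0.6 | 1 | 2 | 3 |
|---|---|---|---|---|---|
| $D_L$ (Gpc) | 1.60 | 3.64 | 6.79 | 15.9 | 26.0 |
| $\rho_{\rm opt}$ | 9.8 | 5.1 | 3.3 | 2.0 | 1.5 |
| rms $\rho$ | 3.9 | 2.1 | 1.3 | 0.8 | 0.6 |

For the heaviest binaries of Ref. [4], $2.2+2.2\,M_\odot$, the SNRs are larger by a factor of 1.46. These conversions are estimates, and the theorems do not depend on them.

## IV. Localization at Finite Signal-to-Noise Ratio

Fix the core data $X$. Let $\Pi(d\theta)$ be the core posterior and $\pi(n)$ its sky density. After $Y$ is observed, let $p_Y(A)$ be the largest posterior probability contained in a region of area $A$. Its average over $Y$, denoted $C(A)$, is the largest probability with which any method can enclose the source in area $A$. We use four measures of localization.

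- The **90% area** $\Delta\Omega$ solves $C(\Delta\Omega)=0.9$.
- The **credible area** of one noise realization solves $p_Y(A)=0.9$. By Markov's inequality, it is at most $A$ with probability at most $C(A)/0.9$.
- The **searched area** $S$ is the area covered, in order of decreasing posterior density, before the source is reached [19]. Ties are broken by a fixed rule. It satisfies $P(S\le A\,|\,X)=C(A)$.
- The **effective area** is $\Omega_H=e^{H}$, where $H$ is the differential entropy of the sky posterior.

For a Gaussian posterior with fixed covariance $\Sigma$, the first two equal the Fisher area $2\pi\ln10\sqrt{\det\Sigma}$, and $\Omega_H=1.18\,\Delta\Omega$. A subscript 0 refers to the core alone. We write $\Phi$ and $\varphi$ for the standard normal distribution and density, and $Z$ for a standard normal variable.

### A. The best possible baseline

Let $L_n=\int L(\theta)\,\Pi(d\nu|n)$. This is the optimal statistic for a targeted search in the partners at direction $n$. Define

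$$
m(\lambda)=\int E_\varnothing\big(\pi(n)L_n-\lambda\big)_+\,dn,\qquad C_\infty(A)=\inf_{\lambda\ge0}\,[\lambda A+m(\lambda)] .
\tag{4}
$$

**Theorem 1.** *Assume Eq. (2), and that $\rho(\theta)$ is bounded under $\Pi$.*

*(i) $C_\infty$ is independent of the partners' positions, and $C(A)\le C_\infty(A)$ for all positions.*

*(ii) Let $b_k=s\,e_k$ with fixed nonzero vectors $e_k$. As $s\to\infty$, $\sup_A|p_Y(A)-C_\infty(A)|\to0$ in probability.*

*Hence $C_\infty$ is the supremum of $C$ over positions. In the limit, $\Delta\Omega$ and the credible area both converge to the positive solution of $C_\infty(A)=0.9$.*

*Proof.* The sky posterior is $\pi(n)L_n/B$, where $B=\int\pi L_n\,dn$. The same $B$ is the density of the true law of $Y$ relative to pure noise. Put $M(\lambda)=\int(\pi L_n-\lambda)_+dn$. The best region is a superlevel set of $\pi L_n$, so

$$
B\,p_Y(A)=\inf_{\lambda\ge0}[\lambda A+M(\lambda)],\qquad C(A)=E_\varnothing[B\,p_Y(A)]\le\inf_{\lambda\ge0}[\lambda A+m(\lambda)] .
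\tag{5}
$$

At fixed $n$, a translation delays all the templates of a given partner equally. By stationarity, the law of $L_n$ in pure noise does not change. This proves (i).

For (ii), we first show that different directions decorrelate. This is the mixing property of stationary Gaussian noise [20]. Let $U$ shift the data of partner $k$ by $s\,e_k\cdot(n-n')/c$. For almost every pair $(n,n')$, all these shifts diverge. For the functionals $\mathcal E_a=e^{(Y|a)-(a|a)/2}$,

$$
\mathrm{Cov}_\varnothing(\mathcal E_a,\mathcal E_{Ua'})=e^{(a|Ua')}-1\longrightarrow0
$$

by the Riemann–Lebesgue lemma. These functionals span a dense subspace of the square-integrable functionals of the noise [21], and shifts act isometrically. The covariance therefore vanishes in the limit for any two square-integrable functionals.

Apply this to $(\pi(n)L_n-\lambda)_+$ and $(\pi(n')L_{n'}-\lambda)_+$. Their covariance is bounded in magnitude by $\pi(n)\pi(n')e^{\sup\rho^2}$. Dominated convergence gives $\mathrm{Var}_\varnothing M(\lambda)\to0$ for each $\lambda$.

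Both $M$ and $m$ are nonincreasing, and $m$ is continuous and tends to zero at infinity. Convergence at finitely many values of $\lambda$ thus controls all values, and $\sup_\lambda|M-m|\to0$ in probability. Also $B=M(0)\to1$ in mean square. Equation (5) now gives (ii) in pure noise. It holds under the true law too, because $E_\varnothing|B-1|\to0$.

Finally, $C_\infty$ is continuous and concave, with $C_\infty(0)=0$ and $C_\infty(4\pi)=1$. It therefore crosses 0.9 exactly once, at a positive area. ∎

The best that a baseline can do is to make the targeted searches at different directions independent. Beyond that point, more separation adds no information.

### B. The ceiling at a given SNR

**Theorem 2.** *Suppose $\rho(\theta)\le\rho$ under $\Pi$. For $A$ smaller than the support of $\pi$, choose $\lambda$ so that*

$$
A=\int\Phi(x_n)\,dn,\quad x_n=\frac1\rho\ln\frac{\pi(n)}\lambda-\frac\rho2.\qquad\text{Then}\qquad C(A)\le\int\pi(n)\,\Phi(x_n+\rho)\,dn .
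\tag{6}
$$

*Equality holds in the long-baseline limit if, given $X$, the partner signal is determined by $n$ and has norm $\rho$.*

*Proof.* In pure noise, $L(\theta)$ is distributed as $\Lambda_{\rho(\theta)}$, where $\Lambda_\rho=e^{\rho Z-\rho^2/2}$. For $\rho'<\rho$, $\Lambda_\rho$ has the law of $\Lambda_{\rho'}$ times an independent factor of mean one. We apply Jensen's inequality to the average over $\nu$ and then to this factor:

$$
E_\varnothing(\pi L_n-\lambda)_+\le E(\pi\Lambda_\rho-\lambda)_+=\pi\,\Phi(x_n+\rho)-\lambda\,\Phi(x_n).
$$

Insert this into Eq. (5), which did not use Eq. (2). The resulting function of $\lambda$ is convex, with derivative $A-\int\Phi(x_n)dn$. Its minimum is the bound (6). Under the stated condition both Jensen steps are equalities, and Theorem 1 applies. ∎

If $\rho(\theta)>\rho$ with posterior probability $\delta$, the bound increases by at most $\delta$. Setting the partner signal to zero for those $\theta$ changes any probability by at most that amount.

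We now evaluate the largest gain $G=\Delta\Omega_0/\Delta\Omega$ for two shapes. For other shapes it must be computed from Eq. (6).

*Flat map.* If $\pi$ is uniform on a set of area $V$, then $x_n$ is constant there, and

$$
C(A)\le\Phi\big(\Phi^{-1}(A/V)+\rho\big),\qquad G_{\rm flat}=\frac{0.9}{\Phi(1.282-\rho)} .
\tag{7}
$$

*Gaussian map.* On the tangent plane, write $\pi=e^{-y}/A_0$ with $y\ge0$. The area element is $A_0\,dy$, and $\Delta\Omega_0=A_0\ln10$. Then $x_n=x-y/\rho$ for a constant $x$. Integrating Eq. (6) by parts gives

$$
G_{\rm Gauss}=\frac{\ln10}{\rho\,[x\Phi(x)+\varphi(x)]},\qquad\text{where}\quad\Phi(x+\rho)-e^{-\rho x-\rho^2/2}\,\Phi(x)=0.9 .
\tag{8}
$$

For the seven rows of Table I, the roots are $x=4.355$, $2.476$, $1.792$, $0.700$, $-0.068$, $-1.314$ and $-2.428$.

Compare this with the Fisher prediction when the partner measures the delay of a known waveform [22]. It adds $(2\pi f_{\rm rms}\rho)^2$ to the information on that delay, where $f_{\rm rms}$ is the SNR-weighted rms frequency. If the core alone predicts the delay with standard deviation $\sigma_\tau$, the rank-one determinant formula gives

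$$
G_{\rm Fisher}=\sqrt{1+(2\pi f_{\rm rms}\sigma_\tau\rho)^2}.
\tag{9}
$$

This grows without limit with the baseline. At $f_{\rm rms}=100$ Hz, it exceeds the true ceiling (8) once $\sigma_\tau>1.3$ ms for $\rho=1$, or $\sigma_\tau>2.4$ ms for $\rho=2$.

### C. Populations with arbitrary sky maps

Consider any population, and any selection of events that depends only on $X$. Angle brackets denote averages over the selected events and the noise. Let $F_0$ be the distribution function of the core-only searched area $S_0$. Define a random area $V$, independent of $Z$, by

$$
P(V\le A)=F_0(A)-A\,F_0'(A),
\tag{10}
$$

where $F_0'$ is the right derivative. The proof below shows that this is a distribution function.

**Theorem 3.** *(i) If $\rho(\theta)\le\rho$ throughout the population, then for every $A$,*

$$
P(S\le A)\le P\big(V\,\Phi(Z-\rho)\le A\big),\qquad\text{and hence}\qquad\langle S\rangle\ge\mathrm{erfc}(\rho/2)\,\langle S_0\rangle .
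\tag{11}
$$

*(ii) Without any bound on $\rho(\theta)$, provided the mean core entropy is finite,*

$$
\Big\langle\ln\frac{\Omega_{H,0}}{\Omega_H}\Big\rangle\le\tfrac12\langle\rho^2\rangle .
\tag{12}
$$

*Both bounds are approached at long baselines if the partner signal is determined by $n$ and $X$ and has norm $\rho$. For (i), the core maps must also be flat.*

*Proof.* (i) We use Khinchine's representation of a decreasing density as a mixture of uniform ones [23]. Given $X$ and the true direction $n$, draw $\ell$ uniformly from $(0,\pi(n))$. The joint density of $(n,\ell)$ is the indicator of $\ell<\pi(n)$. Given $X$ and $\ell$, the direction is therefore uniform on $\{\pi>\ell\}$. Call the area of this set $V$.

The core-only search covers this set first, so $S_0$ is uniform on $(0,V)$. Thus $F_0(A)=\langle\min(1,A/V)\rangle$, and differentiation gives Eq. (10).

Now reveal $\ell$ to the analyst. The model for $Y$ given $\theta$ is unchanged, and the sky map is flat. Equation (7) bounds every method available to this analyst, including the search that ignores $\ell$. For $A<V$,

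$$
P(S\le A\,|\,X,\ell)\le\Phi\big(\Phi^{-1}(A/V)+\rho\big)=P\big(V\Phi(Z-\rho)\le A\,\big|\,V\big).
$$

For $A\ge V$ the last probability is one. Averaging proves the first inequality. The second follows from $\langle S_0\rangle=\langle V\rangle/2$ and $E\,\Phi(Z-\rho)=\Phi(-\rho/\sqrt2)=\frac12\mathrm{erfc}(\rho/2)$. For flat maps $\ell$ carries no information, so sharpness follows from Theorem 2.

(ii) Given $X$, the mean decrease in entropy is the mutual information $I(n;Y)$. It obeys

$$
I(n;Y)\le I(\theta;Y)=E[\ln L(\theta)]-E[\ln B]=\tfrac12E[\rho^2]-E_\varnothing[B\ln B].
$$

By Jensen's inequality, $0\le E_\varnothing[B\ln B]\le\ln E_\varnothing B^2$. The lower bound gives Eq. (12) after averaging over $X$. The upper bound tends to zero at long baselines, by the proof of Theorem 1. If $n$ determines the signal, then $I(n;Y)=I(\theta;Y)$, which proves sharpness. ∎

Theorems 2 and 3 give the same upper bounds when $n$ is replaced by distance or by three-dimensional position, with length or volume in place of area.

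### D. Terrestrial baselines

Suppose the partner signal $h_n$ is determined by $n$ and $X$, and put $d=\|h_n-h_{n'}\|$. When the source is at $n$, $\ln(L_{n'}/L_n)$ is normal with mean $-d^2/2$ and variance $d^2$. The searched area is the area of the directions that outrank $n$. At any baseline and any SNR, we therefore have

$$
E[S|X]=\iint\pi(n)\,\Phi\!\left(-\frac d2+\frac1d\ln\frac{\pi(n')}{\pi(n)}\right)dn\,dn' .
\tag{13}
$$

This uses the pairwise error probabilities familiar from Ziv–Zakai bounds [8,9], but for the searched area it is an identity.

As a model of a long localization arc, take $\pi$ flat. Let $h_n$ be one waveform of norm $\rho$, delayed by a time that is uniform over an interval of length $T$. Let $W(f)\propto|\tilde h|^2/S_k$ be normalized on $f>0$.

**Theorem 4.** *In this model, with $\alpha=\rho e^{-\rho^2/4}/(2\sqrt\pi)$,*

$$
0\le\frac{\langle S\rangle}{\langle S_0\rangle}-\mathrm{erfc}\frac\rho2\le\frac{\alpha}{\pi^2T^2}\int\frac{W}{f^2}\,df+\frac{\mathrm{erf}(\rho/2)-\alpha}{2T}\int W^2\,df .
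\tag{14}
$$

*Proof.* The lower bound is Theorem 3. Let $r=\int W\cos[2\pi f(\tau-\tau')]\,df$ for independent uniform delays $\tau$ and $\tau'$. Since $d^2=2\rho^2(1-r)$, Eq. (13) becomes

$$
\frac{\langle S\rangle}{\langle S_0\rangle}=\langle g(r)\rangle,\qquad g(r)=\mathrm{erfc}\big(\tfrac12\rho\sqrt{1-r}\big).
$$

The derivative $g'(r)=\alpha(1-r)^{-1/2}e^{\rho^2r/4}$ has all its derivatives positive for $r<1$. Hence

$$
\frac{g(r)-g(0)-\alpha r}{r^2}=\int_0^1(1-t)\,g''(tr)\,dt
$$

is positive and increasing. It is at most its value at $r=1$, which is $\mathrm{erf}(\rho/2)-\alpha$.

It remains to bound two moments. First, $\langle r\rangle=\int W\sin^2(\pi fT)/(\pi fT)^2\,df$, and $\sin^2\le1$. Second, the density of $\tau-\tau'$ is at most $1/T$, so Parseval's theorem gives $\langle r^2\rangle\le(2T)^{-1}\int W^2df$. ∎

For an example, take $W\propto f^{-7/3}$ between 40 and 320 Hz. Then $f_{\rm rms}=101$ Hz, $\int W^2df=0.0138$ s and $\int Wf^{-2}df=2.66\times10^{-4}\,\mathrm s^2$. The Fisher approximation assigns the delay a Gaussian error $\sigma=1/(2\pi f_{\rm rms}\rho)$, and so predicts a gain $T/(4\sigma\sqrt{2/\pi})$. Table II compares this with Eq. (14). A window of 50 ms fits within the range of delays between the US and India.

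**Table II.** Gain $\langle S_0\rangle/\langle S\rangle$ in the arc model.

| $\rho$ | $T$ | Proved range | Fisher |
|---|---|---|---|
| 0.8 | 50 ms | 1.64–1.75 | 8.0 |
| 1 | 50 ms | 1.91–2.09 | 10 |
| 2 | 50 ms | 4.04–6.36 | 20 |
| 2 | 50/3 ms | 2.27–6.36 | 6.6 |

The first and last rows show that the Fisher matrix can rank two designs in the wrong order. It prefers the weaker detector on the longer baseline, although the stronger, nearer detector is provably better.

### E. A single L-shaped XG observatory

Now let the core be one L-shaped detector. Consider a complete population of nonprecessing binaries radiating in the dominant mode, such as a redshift shell. The direction, orientation, phase and arrival time are uniform, mutually independent, and independent of the other parameters.

Write the core signal as $h_{\rm st}+\delta h$, where $h_{\rm st}$ is the static, long-wavelength response. Let $\varepsilon$ be the SNR of $\delta h$, which contains the effects of Earth's rotation and finite arm length.

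**Theorem 5.** *For any core sensitivity and any partners,*

$$
e^{\langle\ln\Omega_H\rangle}\ge4\pi\,e^{-1.21}\,e^{-\langle\rho^2+\varepsilon^2\rangle/2}\simeq12{,}300\ \mathrm{deg}^2\times e^{-\langle\rho^2+\varepsilon^2\rangle/2}.
\tag{15}
$$

*Proof.* Reveal to the analyst the masses, spins and distance, together with the phase, arrival time and projection factor $w$ at the core. These quantities, denoted $\xi$, determine $h_{\rm st}$. All except $w$ are jointly independent of $(n,w)$, so $I(n;\xi)=I(n;w)$.

After $h_{\rm st}$ is subtracted, the core acts as one more partner, with SNR $\varepsilon$. The proof of Eq. (12) then gives

$$
I(n;X,Y)\le I(n;w)+\tfrac12\langle\rho^2+\varepsilon^2\rangle .
$$

Since $\langle\ln\Omega_H\rangle=\ln4\pi-I(n;X,Y)$, it suffices to show that $I(n;w)<1.21$. By Eq. (3), $I(n;w)=H(\ln w)-H(\ln u)$.

The angular mean of $\ln(a^2\cos^2+b^2\sin^2)$ is $2\ln[(a+b)/2]$. With $a=(1+\mu^2)/2$ and $b=\mu$, this gives

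$$
\langle\ln u\rangle=\int_0^1\ln\frac{(1+\mu)^2}{4}\,d\mu=2\ln2-2 .
$$

Thus $-\ln w$ is nonnegative with mean $4-4\ln2$. The exponential law maximizes entropy under these constraints, so

$$
H(\ln w)\le1+\ln(4-4\ln2)<1.205 .
$$

Next put $v=(1-\mu^2)\cos^22\psi$, which lies in $[0,1]$ and has mean $1/3$. At fixed $\psi$, we have $\partial_\mu\ln u=\mu(1-v/2)/u^2>0$. Conditioning lowers entropy, $\mu$ is uniform, and $\ln(1-v/2)\ge-v\ln2$ by concavity. Therefore

$$
H(\ln u)\ge\langle\ln\partial_\mu\ln u\rangle\ge-1-\tfrac13\ln2+4-4\ln2>-0.004 .
$$

Subtracting gives $I(n;w)<1.21$. ∎

## V. Science Questions for Mixed Networks

The numbers in this section refer to $1.4+1.4\,M_\odot$ binaries and the SNRs of Sec. III.

### A. Neutron star mergers beyond the star-formation peak

At $z\ge2$, one A♯ detector has $\rho\le2.0$ for every direction and orientation. Wherever it is placed, it shrinks a Gaussian map by at most 3.15, a flat map by at most 3.81, and the mean searched area of any population by at most 6.36.

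Typical gains are smaller. Equation (12) limits the geometric-mean gain in effective area at $z=2$ as follows.

| Sample | $\langle\rho^2\rangle$ | Largest gain |
|---|---|---|
| All mergers | 0.64 | 1.4 |
| Face-on mergers, relevant to gamma-ray bursts | 1.6 | 2.2 |
| Any quarter of the mergers selected by the core | $\le1.83$ | 2.5 |

For comparison, Ref. [4] finds 3900 mergers per year within $10\,\mathrm{deg}^2$ at $0.1<z\le2$ for two CEs and LIGO-India. It finds 95–210 for two CEs and Livingston, with somewhat different CE sites. Euclidean scaling of these counts suggests a Fisher area gain of roughly 7–12.

A ratio of Fisher areas does not depend on distance at fixed detector-frame parameters, so the forecast retains such gains as the partner signal fades into the noise. By our bounds they cannot persist at $z>2$. The contrast between 3700 events and none therefore cannot be read as a measure of the Indian site's value.

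Our bounds do not say which of the two entries is further from the truth, because the Fisher matrix can also be pessimistic for a two-detector core. Small Fisher gains, as may arise when Livingston joins CE and ET, need not violate the bounds. Nor is there an appreciable restriction at $z\lesssim0.3$, where the rms A♯ SNR is about 4 or more.

### B. The need for a second XG observatory

Two A♯ partners have $\langle\rho^2\rangle=1.28$ at $z=2$. With $\varepsilon$ neglected, Theorem 5 gives a geometric-mean effective area above $6400\,\mathrm{deg}^2$ for one L-shaped XG observatory of any sensitivity. We estimate that rotation and finite arm length modify such a signal in CE by a few per cent. Even $\langle\varepsilon^2\rangle=1$ leaves a bound of $3900\,\mathrm{deg}^2$.

To reach a geometric-mean effective area of $118\,\mathrm{deg}^2$, which corresponds to a Gaussian 90% area of $100\,\mathrm{deg}^2$, one needs $\langle\rho^2+\varepsilon^2\rangle\ge9.29$. With two A♯ partners and $\varepsilon$ neglected, this requires $z<0.6$. In Ref. [4], a 40 km CE with Livingston and India already localizes about 60% of the mergers at $z<0.5$ to $100\,\mathrm{deg}^2$. This suggests that no change of sites could extend its typical reach much further.

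### C. Sensitivity required of a third site

By Eq. (8), a tenfold reduction of a Gaussian 90% area requires $\rho>2.7$. For a source at $z=2$ with the rms projection factor, this means more than 3.3 times the A♯ range.

By Eq. (12), a tenfold geometric-mean reduction of the effective area requires $\langle\rho^2\rangle\ge2\ln10$. For the full population at $z=2$, that takes at least eight A♯ detectors. No choice of baselines relaxes either requirement.

## VI. Conclusions

We have determined how much weak detectors can add to the localization of an XG network. The optimum over positions is given by Eq. (4), and its sharp consequences in terms of SNR are Eqs. (6), (11) and (12). They hold for every analysis method in stationary Gaussian noise.

These results establish, for all sites, the conclusion of Ref. [4] that one L-shaped XG observatory with A♯ partners cannot localize typical BNS mergers at the star-formation peak. They also limit its conclusion that an A♯ detector supplies good localization as the third site. For $1.4+1.4\,M_\odot$ binaries at $z\ge2$, that detector reduces the geometric-mean effective area by at most a factor of 1.4.

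We have not recomputed the annual counts, which requires Bayesian maps for the XG core. Once those maps are available, Eqs. (6) and (11) bound every choice of partner sites without further simulation.
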